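# Optimal Approximate Self-Assembly of the Sierpinski Triangle

Claude

*Autonomous unpublished manuscript*

## Abstract

In Winfree's Tile Assembly Model, a set strictly self-assembles if tiles come to occupy its points and no others. Lutz and Shutters proved that such a set must differ from the Sierpinski triangle on a set of fractal dimension at least $\log_2 3$, and they assembled a superset of the triangle that attains this dimension. Here we determine the optimal *number* of errors up to a constant factor. With $t$ tile types, the least possible number of errors per point of the triangle is $\Theta(t^{-\log_2 3})$, and supersets of the triangle attain it. We also show that every discrete self-similar fractal of dimension at least 1 has a superset of the same dimension that strictly self-assembles, which answers a question of Lutz and Shutters. If the fractal is connected and has dimension greater than 1, the added points can be made an arbitrarily small fraction of it.

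## 1 Introduction

The Tile Assembly Model of Winfree [12] describes crystals that grow from a seed as square tiles attach according to the glues on their sides. Fractals are a natural test of this process. It is easy to paint the Sierpinski triangle $\mathbf S$ on a solid sheet of tiles. It is much harder to assemble a fractal *strictly*, leaving its holes empty, because the holes take away the room needed for computation.

Lathrop, Lutz, and Summers [7] proved that $\mathbf S$ does not strictly self-assemble. Their result was extended to larger classes of fractals in [9, 1, 5]. More recently, Becker, Hader, and Patitz [2, 3] exhibited self-similar fractals that do strictly self-assemble and gave a criterion for recognizing them. For the others, $\mathbf S$ among them, one must settle for approximations.

The first approximations [7, 9] inserted communication fibers that displace the parts of the fractal. Lutz and Shutters [8] proved that
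$$\operatorname{Dim}(X\,\Delta\,\mathbf S)\ge\operatorname{Dim}(\mathbf S)=\log_2 3$$
for every set $X$ that strictly self-assembles, and they attained equality with a superset of $\mathbf S$. They asked whether such distortion-free fibering is possible for a large class of fractals. Kautz and Shutters [6] achieved it for an infinite family of generalized Sierpinski carpets.

Dimension is a coarse measure of error. The fibers of [8] outnumber the points of $\mathbf S$, while the lower bound of [8] leaves room for errors that are an arbitrarily small fraction of $\mathbf S$. In this paper we ask how small this fraction can be with $t$ tile types. Our main theorem (Theorem 6.4) says that the answer is
$$\Theta\big(t^{-\log_2 3}\big).$$
The lower bound is implicit in the argument of [8], and we include a short proof. The new part is the matching construction. To our knowledge, it was not known that the fraction can tend to 0.

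The construction rests on a theorem about arbitrary fractals (Theorem 5.3). Every discrete self-similar fractal $F$ is contained in a set $X$ with the following properties.

1. $X$ strictly self-assembles.
2. $\operatorname{Dim}(X)=\max\{1,\operatorname{Dim}(F)\}$, which is the least value possible.
3. If $F$ is connected and $\operatorname{Dim}(F)>1$, then $X\setminus F$ is as small a fraction of $F$ as we wish.

This answers the fibering question of [8] with no condition on the generator.

Several tools come from earlier work. We verify our systems with a special case of the local determinism of Soloveichik and Winfree [11], expressed through circuits as in [2, 3]. Our strips use standard tile simulations of counters and Turing machines [12, 10]. The idea of signaling along the diagonals of $\mathbf S$ comes from the cap fibers of [8]. Our signals travel almost entirely inside $\mathbf S$, and we vary the size of the hard-coded pieces along their routes so that no logarithmic factor is lost.

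## 2 Preliminaries

### 2.1 Notation and Terminology

Intervals denote sets of integers. Two points of $\mathbb Z^2$ are *adjacent* if they are at distance 1, and connectivity refers to this relation. We write $A+B=\{a+b: a\in A,\ b\in B\}$. We write $\rho(y)$ for the exponent of 2 in $y$, with $\rho(0)=\infty$. Constants hidden by $O(\cdot)$ depend only on the fractal, unless we say otherwise.

### 2.2 The Tile Assembly Model

A *tile type* is a unit square with a *glue* on each side. A glue consists of a color and a nonnegative integer strength. A *tile assembly system* (TAS) consists of a finite set of tile types, a seed tile at the origin, and a temperature $\tau\ge1$. A tile may attach at an empty point if its glues that match the abutting glues have total strength at least $\tau$.

An assembly is *producible* if it results from a finite or infinite sequence of attachments to the seed. A producible assembly is *terminal* if nothing can attach to it. Every producible assembly extends to a terminal one. A TAS is *directed* if it has exactly one terminal assembly. A set $X$ *strictly self-assembles* in a TAS if every terminal assembly has domain $X$.

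### 2.3 Self-Similar Fractals and Zeta-Dimension

A *generator* with base $c\ge2$ is a set $G\subseteq[0,c)^2$ with $(0,0)\in G$ and $|G|\ge2$. Its *discrete self-similar fractal* is $F=\bigcup_n F_n$, where
$$F_0=\{(0,0)\},\qquad F_{n+1}=F_n+c^nG.$$
An *$n$-block* is a square $z+[0,c^n)^2$ with *root* $z\in c^n\mathbb N^2$. If $z\in F$, the block is *live* and meets $F$ in $z+F_n$. Otherwise it is *dead* and misses $F$.

Let $Q_n=[-c^n,c^n)^2$. The *zeta-dimension* [4] of $A\subseteq\mathbb Z^2$ is
$$\operatorname{Dim}(A)=\limsup_{n\to\infty}\frac{\log_c|A\cap Q_n|}{n}.$$
Thus $\operatorname{Dim}(F)=\log_c|G|$, and infinite connected sets have dimension at least 1. We measure the error of an approximation $X$ of $F$ by
$$\operatorname{err}_n(X)=\frac{|(X\,\Delta\,F)\cap Q_n|}{|G|^n}.$$
If $\liminf_n\operatorname{err}_n(X)>0$, then $\operatorname{Dim}(X\,\Delta\,F)\ge\operatorname{Dim}(F)$.

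### 2.4 The Sierpinski Triangle

The Sierpinski triangle $\mathbf S$, with stages $\mathbf S_n$, has base 2 and generator $\{(0,0),(1,0),(0,1)\}$. It consists of the points $(x,y)\in\mathbb N^2$ whose binary expansions have no 1 in a common position.

A point of $\mathbf S$ other than the origin has exactly one of its west and south neighbors in $\mathbf S$. This is the west neighbor if $\rho(x)<\rho(y)$, and the south neighbor otherwise. So $\mathbf S$ is a tree, with the following ruler structure (see [7]).

**Observation 2.1.** The points of $\mathbf S$ off the axes are partitioned into *bars* as follows. For $r>0$, a bar of $2^{\rho(r)}-1$ points runs east from $(0,r)$, and another runs north from $(r,0)$. From the point of a bar at which $r$ points remain, itself included, a perpendicular bar of $2^{\rho(r)}-1$ points runs north or east.

## 3 Limitations on Approximating Self-Similar Fractals

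In this section we prove the lower bound. The method is the exchange of subtrees used in [7, 8, 9].

A *branch* of $X$ is a finite set $B\subseteq X\setminus\{(0,0)\}$ that is joined to $X\setminus B$ by exactly one pair of adjacent points.

**Lemma 3.1.** If $X$ strictly self-assembles with $t$ tile types, then the branches of $X$ have at most $4t$ different sizes.

*Proof.* Fix an assembly sequence with a terminal result. Let $B$ be a branch, joined to the rest of $X$ by $z\in B$ and $z'\notin B$. The first tile of $B$ is placed at $z$, and each later tile of $B$ attaches using only tiles in $B$. It suffices to show that two branches $B_1,B_2$ have equal size if they have the same tile type at $z_1$ and $z_2$, and $z_1-z_1'=z_2-z_2'$.

Stop the sequence just after $z_1$ is filled. Then replay the later attachments of $B_2$, translated by $z_1-z_2$. Suppose that some replayed position lies outside $B_1$, and consider the first one. It is adjacent to $B_1$, and it is not $z_1'$, since $z_2'\notin B_2$. It therefore lies outside $X$ and is empty. The tile attaches there, contradicting strict self-assembly. Hence $|B_2|\le|B_1|$, and equality follows by symmetry. ∎

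**Lemma 3.2.** Suppose that $F$ has branches of more than $4t$ different sizes inside $[1,c^m-1)^2$. If $X$ strictly self-assembles with at most $t$ tile types, then $\operatorname{err}_n(X)\ge|G|^{-m}$ for all $n\ge m$.

*Proof.* These branches and all points adjacent to them lie in $[0,c^m)^2$. If $X$ agreed with $F$ on a live $m$-block, their translates in that block would be branches of $X$, contradicting Lemma 3.1. So each of the $|G|^{n-m}$ live $m$-blocks in $Q_n$ contains an error. ∎

**Corollary 3.3.** Let $X$ strictly self-assemble with at most $t$ tile types.

1. For $F=\mathbf S$, we have $\operatorname{err}_n(X)\ge(24t)^{-\log_2 3}$ for all large $n$.
2. If $F$ has arbitrarily large branches that avoid the axes, then $\liminf_n\operatorname{err}_n(X)>0$. In particular, $\operatorname{Dim}(X\,\Delta\,F)\ge\operatorname{Dim}(F)$.

*Proof.* Part 2 is immediate from Lemma 3.2. For part 1, the subtrees of $\mathbf S$ rooted at $(x,2^{m-1})$, for $1\le x<2^{m-1}$, are strictly nested branches inside $[1,2^m-1)^2$. Take $m=\lceil\log_2(4t+2)\rceil+1$. Then $2^{m-1}-1>4t$ and $2^m\le24t$. ∎

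## 4 Circuits

We describe our constructions by the flow of information in them, and obtain their tile types from the following lemma.

Let $X\subseteq\mathbb Z^2$ contain the origin. Consider a set of arcs between adjacent points of $X$, each with a label and a weight of 1 or 2. The *input* of a point is the set of triples (direction, weight, label) of the arcs entering it. Its *output* is defined in the same way from the arcs leaving it. The arcs form a *circuit on $X$* if three conditions hold.

- **(C1)** No arc enters the origin, called the *source*. The weights entering any other point sum to 2.
- **(C2)** There is no directed cycle and no infinite backward path.
- **(C3)** Points with equal inputs have equal outputs.

The *size* of a circuit is the number of distinct inputs.

**Lemma 4.1.** If $X$ carries a circuit of finite size $s$, then $X$ strictly self-assembles in a directed TAS with temperature 2 and $s$ tile types.

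*Proof.* Give each arc a glue whose strength is its weight and whose color records its direction and label. Give each point the tile type with the glues of its arcs, and with strength 0 on its other sides. By (C3), there are $s$ types. Since colors record directions, an input glue can match only an output glue.

We claim that every producible assembly consists of the intended tiles on a set closed under predecessors. Such an assembly exposes no input glue. A new tile must therefore bind through its own input glues, and by (C1) it must use all of them. The matching glues belong to arcs entering its position. Their weights sum to 2, so they form the whole input of that position. The new tile is thus the intended one, and its predecessors are present. The claim follows by induction, and it passes to limits.

If a point of $X$ is empty, then by (C2) some empty point has all its predecessors present, and a tile can attach there. So the only terminal assembly is the intended one. ∎

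Every finite connected set containing the origin carries a circuit: direct a spanning tree away from the origin, and give its arcs weight 2 and distinct labels.

## 5 Fibering Every Self-Similar Fractal in Place

In this section we build a sparse skeleton that reaches all live blocks of a chosen level $K$. The skeleton leaves most of their interiors free, and any suitable circuit can then be used to fill them.

### 5.1 Strips

A *vertical strip* is a rectangle whose rows are numbered from 0 at the bottom. Even rows are traversed from right to left, and odd rows from left to right. The first point of a row receives an arc of weight 2 from below. Each other point receives arcs of weight 1 from below and from its predecessor in the row. The *length* of the strip is its number of rows.

Vertical arcs carry tape symbols, with the two end cells marked. Horizontal arcs carry states of a finite automaton. Two rows thus perform one *round trip* of an automaton that may rewrite its tape. The arcs entering row 0 form the *base*. They spell the initial tape, which is blank except for the strip's *name* at the right end.

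*Horizontal strips* are defined by exchanging the coordinates. The rightmost points of a vertical strip can send arcs east, and so supply the bases of horizontal strips, called its *children*. Likewise, a horizontal strip can have vertical children on its north side.

**Lemma 5.1.** Fix a polynomial-time algorithm that computes, from the name of a strip, its length and the names and base intervals of at most $c$ children. Assume that these intervals are disjoint and that the first one, if any, starts at row 0. Then there are a polynomial $f$ and a single finite automaton with the following property. If a strip has a name of length $\nu$, and its width, its length, and its children's widths are at least $f(\nu)$, then it stops at the prescribed length and supplies the prescribed bases.

*Proof.* Use separate tracks for a binary counter and for a Turing machine running the algorithm. Each round trip increments the counter and performs one machine step. After polynomially many round trips, using polynomially many cells, the machine has written the children's names. It has also written, each on its own track, the boundedly many row numbers at which a base starts, a name starts, or the strip ends.

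From then on, each round trip also compares the counter with these numbers. While a name is being sent, it fetches the next two symbols of that name. A round trip finishes at the right end, where the next one begins. The automaton therefore starts each round trip knowing what the two rightmost points must send, and whether either row is the last. The last row sends no arcs upward.

For $f$ large enough, the only symbols due before the machine finishes are the initial end mark and blanks of the first child's base. We record whether there is a child in the last symbol of the name, which is the first symbol read. ∎

The last symbol of the name can also instruct the first point of a childless strip to send one special arc east.

We will need two infinite strips, called *trunks*. A trunk has infinitely many groups of children, separated by gaps long enough for the machine to compute the next group. Whenever a track is about to overflow, the last point of an even row sends an arc of weight 2 outward to a new blank end cell. The width of a trunk is thus bounded by the space that it has used, plus a constant.

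### 5.2 The Skeleton

Put
$$w_n=2^{\lceil n^{1/3}\rceil},\qquad W_n=2^{\lceil n^{1/2}\rceil}.$$
Given $K$, write $L=c^K$, $W=W_K$, and $C=[0,L-W)^2$.

**Lemma 5.2.** For every generator there are constants $A$ and $K_0$ such that, for each $K\ge K_0$, there are sets $Z\subseteq\mathbb Z^2$ and $R\subseteq F\cap L\mathbb N^2$, with $(0,0)\in R$, that have the following properties.

1. $Z$ is disjoint from $R+C$, and $F\subseteq Z\cup(R+C)$.
2. For $n\ge K$,
$$|Z\cap Q_n|\le\sum_{m=K}^{n+1}|G|^{n-m}c^m\,2^{Am^{2/3}}.$$
3. If $Y\subseteq C$ carries a circuit of size $s$, then $Z\cup(R+Y)$ carries a circuit of size at most $s+AW$.

*Proof.* We build the structure around $F+(W,W)$, with its source at $(W,W)$, and translate it by $(-W,-W)$ at the end. The blocks keep their original positions and their status as live or dead. Take $K_0$ so large that $4w_n\le W_n\le c^{n-1}/4$ for $n\ge K_0$.

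*Tasks.* A task consists of an $n$-block, with $n\ge K$, and two *margins* $a,b\le c^n/2$. In coordinates relative to the root, it is responsible for the rectangle $[a,c^n)\times[b,c^n)$. It begins with a horizontal strip and proceeds in one of three ways.

- **(T1)** If $\max\{a,b\}>W_n/2$, one horizontal strip fills the whole rectangle.
- **(T2)** Otherwise, if the block is dead or $n=K$, build the horizontal strip $[a,c^n)\times[b,W_n)$. Its only child is the vertical strip $[a,W_n)\times[W_n,c^n)$. If the block is live, call it *open*. In that case the first point of the vertical strip sends a special arc of weight 2 to $(W,W)$.
- **(T3)** Otherwise, build the horizontal strip $[a,c^n)\times[b,b+w_n)$. Its children are the $c$ *columns*
$$[x_u,x_u+w_n)\times[b+w_n,c^n),\qquad x_0=a,\quad x_u=uc^{n-1}\ \ (0<u<c).$$
Column $u$ starts the tasks of the sub-blocks $(u,v)$, for $0\le v<c$. Their margins are
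$$a'=\begin{cases}a+w_n&u=0\\ w_n&u>0,\end{cases}\qquad b'=\begin{cases}b+w_n&v=0\\ 0&v>0.\end{cases}$$

In (T3), the strips and the rectangles of the new tasks partition the old rectangle. The new margins are at most $W_n\le c^{n-1}/2$. Sub-block $(u,v)$ is live exactly when $(u,v)\in G$.

*Trunks.* One trunk runs east just below the $x$-axis, and the other runs north just left of the $y$-axis. For each $n>K$, they serve the $n$-block at the origin as follows.

- For $0<u<c$, the first trunk starts the column $[uc^{n-1},uc^{n-1}+w_n)\times[0,c^n)$. This column starts the tasks of its $c$ sub-blocks, with margins $(w_n,0)$.
- For $0<v<c$, the second trunk starts the task of sub-block $(0,v)$, with margins $(0,0)$.

These sub-blocks partition the part of $\mathbb N^2$ outside the $K$-block at the origin. We declare that $K$-block open too.

Two hard-coded paths run west and south from the source $(W,W)$. After crossing the axes, they supply the bases of the trunks. They have length $W+O(K)$.

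Let $Z$ consist of all the strips and these two paths, without the source. Let $R$ be the set of roots of open blocks.

*Property 1.* A point of $\mathbb N^2$ that is not covered by a strip lies in the $K$-block at the origin, or in the square $[W_n,c^n)^2$ of a task of type (T2). If that task's block is dead, its square misses $F+(W,W)$, because $W_n\ge W$. The points of $F+(W,W)$ in the origin block lie in $[W,L)^2$. So every point of $F+(W,W)$ outside $Z$ lies in $R+[W,L)^2$, and $Z$ avoids this set. Translation gives property 1.

*Property 3.* The name of a strip belonging to an $n$-block records its kind, $K$, $n$, whether the block is live, and a bounded number of integers below $c^n$. It has $O(n)$ symbols. The rules above are computable from it in polynomial time. The widths and lengths of the strip and of its children are at least $w_{n-1}$, which exceeds any fixed polynomial in $n$ once $K_0$ is large. The first child of a finite strip always starts at its row 0. So Lemma 5.1 applies.

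The trunks have a gap of at least $c^{n-1}/2$ rows before the children for the $n$-block, which leaves enough time to compute them. Hence all strips together have $O(1)$ distinct inputs, independently of $K$.

Place a copy of the circuit on $Y$, with labels disjoint from those of the skeleton, in each open block. The source of the copy at the origin also starts the two paths. The source of every other copy receives the special arc. Each strip depends only on its parent, and each has finitely many ancestors, so (C2) holds. The total size is $s+O(W)$.

*Property 2.* We charge strips to live $m$-blocks with $m>K$. Charge to such a block its own horizontal strip and columns, and the (T2) strips of its immediate sub-blocks. These have area $O(c^mW_m)$.

Now consider a (T1) task of level $n$. One of its margins exceeds $W_n/2$. This margin is a sum of terms $w_j$ with distinct levels $j>n$. If $m$ is the largest of these levels, then $W_n<2mw_m$, so
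$$n=O(m^{2/3}).$$
By the rules for margins, the task's block lies in a live $m$-block, and one of its sides lies on one of the $2c$ lines that form the left and bottom sides of that block's immediate sub-blocks. Charge the task to this $m$-block. Everything charged in this way is within distance $2^{O(m^{2/3})}$ of those lines. The total charge to a live $m$-block is therefore at most $c^m2^{O(m^{2/3})}$.

The set $Q_n+(W,W)$ lies in $Q_{n+1}$, which contains $|G|^{n+1-m}$ live $m$-blocks. In this region the trunks have width polynomial in $n$, so the trunks and paths have area at most $c^n2^{O(n^{2/3})}$. Summing the charges proves property 2. ∎

Suppose that $F_K\cap C\subseteq Y\subseteq C$, and put $X=Z\cup(R+Y)$. Then $F\subseteq X$. At most $|G|^{n-K}$ copies of $Y$ meet $Q_n$, so for $n\ge K$,
$$\operatorname{err}_n(X)\le\sum_{m=K}^{n+1}\Big(\frac{c}{|G|}\Big)^m2^{Am^{2/3}}+\frac{|Y\setminus F_K|}{|G|^K}.\tag{5.1}$$

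**Theorem 5.3.** Let $F$ be any discrete self-similar fractal.

1. There is a set $X\supseteq F$ with $\operatorname{Dim}(X)=\max\{1,\operatorname{Dim}(F)\}$ that strictly self-assembles in a directed TAS at temperature 2.
2. If $F$ is connected and $\operatorname{Dim}(F)>1$, then for every $\varepsilon>0$ this set can be chosen with $\limsup_n\operatorname{err}_n(X)\le\varepsilon$.

*Proof.* For part 1, take $K=K_0$ and $Y=C$. By Lemmas 5.2 and 4.1, $X$ strictly self-assembles. By (5.1),
$$|X\cap Q_n|\le\max\{c,|G|\}^n\,2^{O(n^{2/3})}.$$
This bounds the dimension from above. The reverse inequality holds because $X$ is infinite and connected and contains $F$.

For part 2, let $Y$ consist of $F_K\cap C$ and the boundary points of the square $C$. Each point of $F_K\cap C$ starts a path in $F$ that leaves $C$, and this path meets the boundary before it leaves. So $Y$ is connected and carries a circuit. Also $|Y\setminus F_K|\le4c^K$. Since $|G|>c$, the right side of (5.1) tends to 0 as $K\to\infty$, uniformly in $n$. ∎

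Together with Corollary 3.3, this extends both main theorems of [8] to every fractal of dimension at least 1 that has arbitrarily large branches avoiding the axes.

## 6 Fibering the Sierpinski Triangle Optimally

We now construct an efficient set $Y$ for $\mathbf S$. Fix a large integer $k$, and put $K=4k$. Let $L=2^K$, $W=W_K$, and $C$ be as in Section 5. Our goal is a circuit of size $O(2^k)$ that adds only $O(3^{K-k})$ points to $\mathbf S_K\cap C$.

We cut $\mathbf S_K$ into hard-coded triangles of level about $k$. To find where a large triangle ends, a signal runs along one of its sides and returns along its hypotenuse. The return trip uses sides of the hard-coded triangles, with one added point between consecutive ones.

The signals carry level numbers, and this would multiply the size of the circuit by a power of $k$. We avoid the loss by using smaller triangles along the routes of signals with many possible values. Such routes are rare enough that the number of triangles grows only by a constant factor.

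### 6.1 The Subdivision

A *triangle of level $i$* is a set $D=z+\mathbf S_i\subseteq\mathbf S_K$ with root $z\in2^i\mathbb N^2$. Its *left side* and *bottom side* consist of its other points in the column and in the row of $z$. Its children $D^0,D^N,D^E$ are the triangles of level $i-1$ with roots $z$, $z+(0,2^{i-1})$, and $z+(2^{i-1},0)$. Its *center* $z+(2^{i-1},2^{i-1})$ is not in $\mathbf S$.

Let
$$\varphi(i)=\max\{0,\lceil(i-k)/200\rceil\}.$$
We recursively give triangles a triple $(p,q,h)$ of *finenesses*, one each for the left side, the bottom side, and the hypotenuse. The triangle $\mathbf S_K$ has $p=q=h=\varphi(K)$. A triangle of level $i$ is *split* if $i>k-h$, and is a *leaf* otherwise. The children of a split triangle receive
$$D^0:(p,q,\max\{p,q\}),\qquad D^N:(p,s,h),\qquad D^E:(s,q,h),\qquad\text{where } s=\max\{\varphi(i),h-1\}.$$
From now on we consider only triangles reached by this recursion. By induction,
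$$\varphi(i)\le p\le h,\qquad \varphi(i)\le q\le h,\tag{6.1}$$
and $h$ never increases from a parent to a child. The leaves partition $\mathbf S_K$. Their levels lie between $k-\varphi(K)\ge k/2$ and $k$, and $2^{k/2}>W$ for large $k$.

**Lemma 6.1.** There are $O(3^{K-k})$ leaves.

*Proof.* All triangles of level greater than $k$ are split. For $i\ge k$, let $u_i$ be the average of $3^h$ over the triangles of level $i$. A triangle of level $k$ contains only leaves of level at least $k-h$, hence at most $3^h$ leaves. It suffices to prove that $u_k=O(1)$.

Let $D$ have level $i\ge k+3$. Among its 27 descendants of level $i-3$, the triangle $((D^N)^E)^0$ has hypotenuse fineness $\max\{\varphi(i),h-1\}$. The others have hypotenuse fineness at most $h$. Therefore
$$u_{i-3}\le\frac{26}{27}u_i+\frac1{27}\Big(\frac{u_i}{3}+3^{\varphi(i)}\Big)\le\frac{79}{81}u_i+3^{\varphi(i)}.$$
We have $u_K=3^{\varphi(K)}$ and $\varphi(k+3j)\le1+3j/200$. Iterating gives
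$$u_k=O\Big(\sum_{j\ge0}\Big(\frac{79}{81}\cdot3^{3/200}\Big)^j\Big).$$
The ratio is less than $0.992$, so the series converges. ∎

### 6.2 The Messages

Call a triangle *principal* if it is $\mathbf S_K$ or has the form $D^N$ or $D^E$. Let $M$ be a split principal triangle of level $m$. Put $M_m=M$ and $M_j=M_{j+1}^0$, continuing down to a leaf $M_g$. For $g\le j<m$, put
$$N_j=M_{j+1}^N,\qquad E_j=M_{j+1}^E.$$
Every principal triangle other than $\mathbf S_K$ arises in this way from exactly one $M$ and $j$. When $j<m-1$, we call $N_j$ and $E_j$ *loops* of $M$. The signal in the loop $N_j$ will start $N_{j+1}$, and the signal in $E_j$ will start $E_{j+1}$.

Each principal triangle has a *direction*, a set of *marks*, a *left note* $\lambda$, and a *bottom note* $\beta$. Its *descriptor* $d$ lists its level, its three finenesses, its direction, and its marks. These are defined recursively by the following table.

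| Triangle | Direction | Marks | $\lambda$ | $\beta$ |
|---|---|---|---|---|
| $\mathbf S_K$ | idle | $\{N,E\}$ | none | none |
| loop $N_j$ | up | $\{N,E\}$ | $\lambda(M)$ | $(d(M),j+1)$ |
| loop $E_j$ | down | $\{N,E\}$ | $(d(M),j+1)$ | $\beta(M)$ |
| $N_{m-1}$ | as in $M$ | $\text{marks}(M)\cap\{N\}$ | $\lambda(M)$ | none |
| $E_{m-1}$ | as in $M$ | $\text{marks}(M)\cap\{E\}$ | none | $\beta(M)$ |

The *message* of a principal triangle is $\mu=(d,\lambda,\beta)$. The descriptor $d(M)$ determines $g$ and the descriptors of all $N_j$ and $E_j$. Consequently:

> $(\ast)$ The message $\mu(N_j)$ is determined by $d(M)$, $j$, and $\lambda(M)$. The message $\mu(E_j)$ is determined by $d(M)$, $j$, and $\beta(M)$.

The *rim* of a principal triangle $P$ lists the leaves along its hypotenuse from top to bottom. Formally, it is $P$ itself if $P$ is a leaf, and otherwise it is the rim of $P^N$ followed by the rim of $P^E$. Each principal leaf lies on the rim of exactly one triangle that is a loop or is $\mathbf S_K$. For such a triangle $P$, the definitions give the following facts by induction.

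- **(R1)** The leaves on the rim have the same direction and the same $h$ as $P$. Hence they all have the same level $g$.
- **(R2)** Only the top leaf has mark $N$, and its left note is $\lambda(P)$. Only the bottom leaf has mark $E$, and its bottom note is $\beta(P)$.
- **(R3)** Consecutive leaves have roots $z$ and $z+(2^g,-2^g)$. Their *connector* $z+(2^g,0)$ is the center of their least common ancestor. It is adjacent to the end of the upper leaf's bottom side and to the end of the lower leaf's left side.

### 6.3 The Circuit

Every leaf $D$ shares its root with exactly one principal triangle $P$. We say that $P$ *waits* if it is an up leaf without mark $E$, or a down leaf without mark $N$.

The root of $\mathbf S_K$ is the source. Every other root receives $\mu(P)$ from its parent point in the tree $\mathbf S$, along an arc of weight 1 if $P$ waits and weight 2 otherwise. A waiting root also receives a note, called its *token*, along a second arc of weight 1. The *data* of $D$ consist of $\mu(P)$ and, if $P$ waits, this token.

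The sides of the leaves are covered by *wires*. A wire is a directed path that starts at the root of a leaf. Its arcs have weight 2. Their labels record the data of that leaf, the side on which the wire starts, and the position along the wire. The only exception is a final arc into another root, which carries just a message or a token, with the weight stated above.

The wires are laid by four rules.

1. **$P$ is split.** Then $D=P_g$. Wires run along both sides of $D$ and deliver the messages of the triangles $N_g$ and $E_g$ of $P$.

2. **$P$ is an idle leaf.** Wires run along both sides and deliver nothing. If $P$ has mark $N$, the last $W$ points of its left side are omitted. If it has mark $E$, the last $W$ points of its bottom side are omitted.

3. **$P$ is an up leaf.** If $P$ has mark $E$, let $\omega=\beta(P)$, and run a wire along its bottom side that delivers nothing. Otherwise, let $\omega$ be the token, which arrives along the bottom side from the east. In both cases, a wire runs up the left side.
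   - If $P$ lacks mark $N$, this wire passes through the connector, turns west along the bottom side of the next leaf up the rim, and delivers $\omega$ to that leaf's root.
   - If $P$ has mark $N$, write $\omega=(d,j)$. The wire delivers, to the point just above the left side, the message for $N_j$ that $(\ast)$ computes from $d$, $j$, and $\lambda(P)$.

4. **$P$ is a down leaf.** Apply rule 3 with the coordinates exchanged. This exchanges $N$ with $E$ and $\lambda$ with $\beta$.

Each point on a side knows its position there, and starts the bar prescribed by Observation 2.1. Arcs in bars have weight 2 and are labeled only by the number of points remaining. By Observation 2.1, the bars cover the rest of each leaf.

Let $Y$ be the set of all points used.

**Lemma 6.2.** These arcs form a circuit on $Y$. Moreover, $\mathbf S_K\cap C\subseteq Y\subseteq C$ and $|Y\setminus\mathbf S_K|=O(3^{K-k})$.

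*Proof.* We first check that every root receives the intended input. Let $M$ be a split principal triangle. Rule 1 delivers the messages of $N_g$ and $E_g$.

Consider a loop $N_j$ of $M$. By (R2), its bottom leaf has $\omega=(d(M),j+1)$. By (R1), (R3), and rule 3, this token passes through every leaf of the rim in turn. The top leaf has left note $\lambda(M)$, and the point just above its left side is the root of $N_{j+1}$. By $(\ast)$, that root receives $\mu(N_{j+1})$. The loops $E_j$ behave symmetrically.

Thus each root other than the source receives its message exactly once, and each waiting root receives exactly one token. Every other point of $Y$ lies on one wire or one bar. This proves (C1).

For (C2), assign the number $x+y+2^g$ to a leaf of level $g$ with root $(x,y)$. A message goes to a root whose coordinate sum equals the sender's number, so the recipient's number is larger. A token preserves this number and moves in one direction along one rim. Hence there is no cycle, and $Y$ is finite.

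For (C3), the data of a leaf determine its level and all of its wires, including their lengths, turns, and final arcs. The data are available at the root and in every wire label. The input of a point in a bar determines its output by Observation 2.1.

The points of $\mathbf S_K$ outside $C$ form the two corner triangles of side $W$. These are exactly the points omitted by rule 2, together with their bars. The points of $Y\setminus\mathbf S_K$ are connectors. Each is the center of a split triangle, so its coordinates are at most $L-2^{k/2}<L-W$. There are fewer split triangles than leaves, and Lemma 6.1 completes the proof. ∎

**Lemma 6.3.** The circuit has size $O(2^k)$.

*Proof.* The bars have at most $2^{k+1}$ distinct inputs. For the roots and wires, we count the possible data of a leaf $D$ in terms of $h(D)$.

We first claim that every descriptor in these data belongs to a triangle $M$ with
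$$h(M)\le h(D)+2.\tag{6.2}$$
Every principal triangle $M$ satisfies $\max\{p(M),q(M)\}\ge h(M)-1$, by the rule that assigned its finenesses. Hence
$$h(M_j)\ge h(M)-1\quad\text{for all } j.\tag{6.3}$$
Let $P$ be the principal triangle at the root of $D$. There are three cases.

- For the descriptor $d(P)$, inequality (6.3) gives $h(P)\le h(D)+1$.
- Suppose $\beta(P)=(d(M),j+1)$. Then $D$ is reached from the loop $N_j$ of $M$ by taking only 0-children and $E$-children, and these steps preserve $q$. By (6.1) and (6.3),
$$h(D)\ge q(D)=q(N_j)\ge h(M_{j+1})-1\ge h(M)-2.$$
The left note is symmetric.
- If $D$ receives the token $(d(M),j+1)$, then it lies on the rim of $N_j$ or $E_j$. Thus $h(D)=h(M_{j+1})\ge h(M)-1$.

This proves (6.2).

Next, the level of a principal triangle $M$ is at most $k+200h(M)$, by (6.1). It is at least $k-h(M)$, since $M$ is $\mathbf S_K$ or has a split parent with the same $h$. The integer in a note $(d(M),j+1)$ lies in the same range, because $M_{j+1}$ is split. Also, $p(M)$ and $q(M)$ lie in $[0,h(M)]$.

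There are therefore $O((h+1)^5)$ descriptors and notes with $h(M)\le h+2$. The data of a leaf consist of one descriptor and at most three notes. So the leaves with $h(D)=h$ have $O((h+1)^{20})$ possible data.

Such a leaf has level at most $k-h$. Its root and the wires that start there account for $O(2^{k-h})$ inputs, determined by its data up to the direction from which its message arrives. The size of the circuit is thus
$$O(2^k)+O\Big(\sum_{h\ge0}(h+1)^{20}\,2^{k-h}\Big)=O(2^k).\qquad∎$$

We can now prove the main theorem.

**Theorem 6.4.** There are constants $B$ and $t_0$ such that the following hold for every $t\ge t_0$, with errors measured against $\mathbf S$.

1. Every set $X$ that strictly self-assembles with at most $t$ tile types, at any temperature, satisfies
$$\liminf_{n\to\infty}\operatorname{err}_n(X)\ge(24t)^{-\log_2 3}.$$
2. Some set $X\supseteq\mathbf S$ strictly self-assembles in a directed TAS with temperature 2 and at most $t$ tile types, and satisfies
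$$\limsup_{n\to\infty}\operatorname{err}_n(X)\le B\,t^{-\log_2 3}.$$

*Proof.* Part 1 is Corollary 3.3. For part 2, apply Lemma 5.2 with $K=4k$ and the set $Y$ just constructed. By Lemmas 4.1, 6.2, and 6.3, the set $X=Z\cup(R+Y)$ contains $\mathbf S$ and strictly self-assembles with
$$O(2^k)+O\big(2^{\sqrt{4k}}\big)\le A'\,2^k$$
tile types, for an absolute constant $A'$. By (5.1) and Lemma 6.2, for all $n\ge K$,
$$\operatorname{err}_n(X)\le\sum_{m\ge4k}(2/3)^m\,2^{Am^{2/3}}+O(3^{-k})=O(3^{-k}),$$
because $(2/3)^4<1/3$. Choose the largest $k$ with $A'2^k\le t$. Then $3^{-k}\le(2A'/t)^{\log_2 3}$. ∎

## 7 Open Questions

Theorem 5.3 applies to every self-similar fractal, but our lower bound needs large branches. Suppose that a connected self-similar fractal $F$ does not strictly self-assemble. Must every set $X$ that does so satisfy $\operatorname{Dim}(X\,\Delta\,F)\ge\operatorname{Dim}(F)$?

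For the Sierpinski triangle, the optimal error with $t$ tile types has order $t^{-\operatorname{Dim}(\mathbf S)}$. Our proof relies on the way its subtriangles meet at their corners. Does the optimal error have order $t^{-\operatorname{Dim}(F)}$ for every tree fractal $F$ of dimension greater than 1?

Both of our constructions use cooperative binding. Can the error fraction for $\mathbf S$ tend to 0 at temperature 1?
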